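\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Tr{\mathrm{Tr}}
\def\Ent{\mathrm{Ent}}
\def\re{\mathrm{e}}
\def\rd{\mathrm{d}}
\def\rT{\mathrm{T}}
\def\mR{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\eps{\epsilon}

\title{ABSOLUTE STABILITY OF OPEN QUANTUM OSCILLATORS UNDER ARBITRARY HAMILTONIAN UNCERTAINTIES AND UNIVERSAL RATES OF INVARIANT STATE GENERATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when the relaxation of a network of open quantum oscillators survives an arbitrary uncertainty in its Hamiltonian. The Hamiltonian may be nonlinear, unbounded, time-varying and of any strength, as long as a dissipation inequality controls the tails of the photon number. We prove that the network forgets its initial state for all such Hamiltonians if and only if no canonical pair of quadratures commutes with all the linear coupling operators. The forgetting is then exponential, at a rate which does not depend on the Hamiltonian. For $\nu$ damped modes with photon number scale $E$, the relaxation time is at most $\exp(O(\nu E\ln E))$, and some constant Hamiltonians make it at least $\exp(c\nu E)$. This yields nonperturbative bounds on the sensitivity of the invariant state and its purity, in particular for cascades. The proof uses a balance equation for the log determinant of the regularised density operator. For finite-level systems, the same method addresses the open problem of optimal Hamiltonian-independent contraction rates: under arbitrarily fast control, $n$ damped qubits can retain a bit for a time $\exp(\Theta(n^2))$ at zero temperature and $\exp(\Theta(n))$ at any finite positive temperature.
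\end{abstract}

\section{Introduction}\label{sec:intro}

A quantum state can be prepared by building a dissipative system for which it is invariant and waiting for the system to relax. For open quantum harmonic oscillators (OQHOs), which obey linear quantum stochastic differential equations \cite{HP}, this procedure is well understood. A Hurwitz dynamics matrix gives a unique Gaussian invariant state, and pure Gaussian states can be generated by cascades of simple components \cite{MWPY,Y}. However, the Hamiltonian of an actual device differs from the nominal one. Vladimirov, Petersen and James studied the consequences to first order, for parametric errors in cascades \cite{VPJ1} and for nonquadratic Weyl perturbations \cite{VPJ2}. A first-order analysis does not tell whether the device still relaxes, or how fast, when the errors are finite. At a pure state, the derivatives of the purity even vanish, because the purity is maximal there.

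The corresponding nonperturbative question is that of absolute stability: which system-field couplings force the initial state to be forgotten, \emph{whatever the Hamiltonian is}? Robust stability theory bounds second moments for classes of uncertain Hamiltonians \cite{PUJ}, and Lyapunov inequalities give the existence of invariant states \cite{FR,PAM}. Convergence results concern particular generators. For the quantum Fokker--Planck equation, for example, convergence is proved in \cite{AFN}, and an exponential rate is obtained for small perturbations of the harmonic potential in \cite{AGG}; see also \cite{GMR} for moment and perturbation bounds in bosonic systems. Classically, bounded energy is compatible with several attractors. In quantum oscillators, these can become metastable states with exponentially long lifetimes, which have been analysed in solvable models \cite{NC}.

The closest earlier result is due to Wolff, Malz and Trivedi \cite{WMT} and concerns finite-dimensional systems. They show that a dissipator is exponentially contractive for every time-dependent Hamiltonian if and only if its jump operators have no two nonzero orthogonal invariant subspaces. Their general rate deteriorates very rapidly with the dimension, and they pose the determination of optimal rates as an open problem. Oscillators lie outside their setting.

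The present paper solves the absolute stability problem for oscillator networks, with a nearly optimal rate. The Hamiltonian is required to satisfy a dissipation inequality which keeps an exponential moment of the photon number (or of its square root) at the level $\re^E$. No bound on its strength or speed of variation enters the results. We prove that absolute stability is equivalent to a linear-algebraic condition on the coupling matrix (Theorem~\ref{th:crit}). Under this condition, and with exponential tails of the photon number, any two trajectories merge at a rate
\begin{equation}\label{introrate}
\lambda\geqslant \min(\kappa,\gamma)\,\big(\Gamma E^{\nu}/\kappa\big)^{-CE}
\end{equation}
(Theorem~\ref{th:main}). Here, $\nu$ is the number of modes, $\gamma$ is the energy relaxation rate, $\kappa$ measures the linear coupling, and $\Gamma$ bounds all the dissipation, including any engineered nonlinear dissipation. Thus, (\ref{introrate}) is both a guarantee for state generation and a limit on the lifetime of autonomous bosonic memories. Its exponent is optimal up to a factor of $\ln E$ for pure photon loss, and up to a constant when $\Gamma/\kappa\geqslant E^{2\nu}$ (Theorem~\ref{th:slow}). In finite dimensions, we obtain an explicit general rate, and we find the exact order of the optimal exponent for damped qubit registers (Theorems~\ref{th:fin} and \ref{th:qubits}).

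The starting point is that the Hamiltonian does not contribute to the time derivative of any spectral function of the state $\rho$. This fact also underlies \cite{WMT} and the theory of fast unitary control \cite{MEDS}. The new step is to apply it to $\ln\det(I+\rho/\eps)$, in analogy with the logarithmic estimate in Moser's Harnack inequality \cite{Mo}. At a suitable moment of time, this allows arbitrarily long products of coupling operators to be absorbed into $\rho^{1/2}$, at a controlled cost per factor. Two nearly orthogonal states would therefore nearly satisfy the Knill--Laflamme conditions \cite{KL} for errors of high order, which we exclude by analyticity. The passage from overlap to exponential convergence is a noncommutative adaptation of the proof of Harris' theorem by Hairer and Mattingly \cite{HM}.

Section~\ref{sec:sys} specifies the systems and the admissible uncertainties. Section~\ref{sec:bal} derives the log determinant estimate, and Section~\ref{sec:over} uses it to bound the overlap of two trajectories. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:crit} verifies admissibility for concrete perturbations and establishes the stability criterion. Section~\ref{sec:slow} constructs slowly relaxing systems. Section~\ref{sec:casc} applies the results to cascades, and Section~\ref{sec:conc} concludes. Appendices~\ref{sec:fin} and \ref{sec:qubits} treat finite-level systems and qubit registers.

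\section{Open quantum oscillators with uncertain Hamiltonians}\label{sec:sys}

Let $X=(q_1,\ldots,q_\nu,p_1,\ldots,p_\nu)^{\rT}$ consist of the positions and momenta on $L^2(\mR^\nu)$, so that
$$
[X,X^{\rT}]=2i\Theta,\qquad \Theta=\tfrac12 J_\nu,\qquad
J_k:=\begin{bmatrix}0&I_k\\-I_k&0\end{bmatrix}.
$$
We write $a_k=(q_k+ip_k)/\sqrt2$ and $N=\sum_k a_k^\dagger a_k$, and denote the Schwartz space by $\cS$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

An OQHO has a Hamiltonian $H_0=\frac12X^{\rT}RX$, with $R$ real symmetric, and is coupled to vacuum fields through $MX$, where $M\in\mR^{m\times2\nu}$ and $m$ is even. Its dynamics matrix is $A=2\Theta(R+M^{\rT}J_{m/2}M)$; see \cite{VPJ1}. The reduced state obeys the master equation
\begin{equation}\label{master}
\dot\rho=\cL_t(\rho):=G\rho+\rho G^\dagger+\sum_jL_j\rho L_j^\dagger,
\qquad G:=-iH(t)-\frac12\sum_jL_j^\dagger L_j,
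\end{equation}
with $H=H_0$ and the \emph{linear couplings}
$$
L_j=(MX)_j+i(MX)_{j+m/2},\qquad j=1,\ldots,m/2.
$$

We now let $H(t)$ be any symmetric operator on $\cS$ such that, for some $k$, the operator $H(t)(N+1)^{-k}$ is bounded and piecewise norm continuous in $t$. Neither $k$ nor this norm will appear in the estimates. The sums in (\ref{master}) may also contain finitely many \emph{additional couplings} $L_j$, such as multiphoton loss. These and their adjoints are assumed to map $\cS$ continuously into itself. We fix $r\geqslant1$ and $\Gamma$ such that all the couplings together satisfy
\begin{equation}\label{Gamma}
\sum_j\|L_j\psi\|^2\leqslant\Gamma\|(N+1)^{r/2}\psi\|^2,\qquad\psi\in\cS.
\end{equation}

Some restriction on $H$ is needed to prevent unbounded heating. Let $\alpha\in\{\frac12,1\}$, $\theta,\gamma>0$ and $E\geqslant\nu+1$. We call $H$ \emph{admissible} with these constants if there is a self-adjoint operator
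\begin{equation}\label{V}
V\geqslant\exp(\theta N^\alpha)
\end{equation}
such that, for all $t$ and all finite linear combinations $\psi$ of eigenvectors of $V$,
\begin{equation}\label{drift}
2\,\mathrm{Re}\langle V\psi,G\psi\rangle+\sum_j\|V^{1/2}L_j\psi\|^2
\leqslant\gamma\big(\re^E\|\psi\|^2-\langle\psi,V\psi\rangle\big).
\end{equation}
By (\ref{V}), $V$ has a compact resolvent and its eigenvectors belong to $\cS$. The left-hand side of (\ref{drift}) is the quadratic form of $\cG_t(V)$, where $\cG_t$ is the Heisenberg picture generator. Thus, (\ref{drift}) is a Lyapunov inequality of the usual kind \cite{FR}. For $\alpha=1$, a state with $\Tr(\rho V)\leqslant\re^E$ has more than $(E+x)/\theta$ photons with probability at most $\re^{-x}$, so that $E$ is the photon number scale. Examples are given in Lemma~\ref{lem:adm}.

An \emph{uncoupled mode} is a pair of real linear combinations $z,z'$ of the entries of $X$ which satisfy $[z,z']=i$ and commute with $MX$. There is no such pair if and only if $\ker(M\Theta)$ is isotropic with respect to $\Theta$. This subspace is the symplectic complement of $\mathrm{im}M^{\rT}$, so an equivalent condition is that
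\begin{equation}\label{cond}
\mathrm{im}M^{\rT}\ \text{contains a Lagrangian subspace}\ \cV\subset\mR^{2\nu}.
\end{equation}
Under (\ref{cond}), we fix $\kappa>0$ such that every unit vector in $\cV$ equals $M^{\rT}c$ for some real $c$ with $|c|^2\leqslant1/\kappa$. If $M$ has full column rank, the smallest eigenvalue of $M^{\rT}M$ is a valid choice. By enlarging $\Gamma$, we assume that $\Gamma\geqslant3\kappa$.

In Sections~\ref{sec:bal}--\ref{sec:main}, the letter $C$ denotes positive constants which depend only on $\theta$ and $r$ and may change from line to line.

\section{Spectral balance and the log determinant}\label{sec:bal}

For any $b$, the set of positive operators with $\Tr(\rho\re^{\theta\sqrt N})\leqslant\re^b$ is compact in the trace norm, and the maps $\rho\mapsto(N+1)^k\rho(N+1)^k$ are trace-norm continuous on it. Both facts hold because the truncations to $N\leqslant K$ converge uniformly on this set as $K\to\infty$.

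A \emph{regular solution} is a continuous density operator valued function which has locally bounded $\Tr(\rho(t)\re^{\theta\sqrt N})$ and satisfies (\ref{master}) in the integral form. All the terms in (\ref{master}) are then of trace class, and $\rho(t)$ is piecewise continuously differentiable in the trace norm.

\begin{lemma}\label{lem:bal}
Let $\Delta(t)$ be a real linear combination of regular solutions. Let $f$ be continuously differentiable on an interval containing the spectra of $\Delta(t)$, with $f(0)=0$. Then
\begin{equation}\label{bal}
\frac{\rd}{\rd t}\Tr f(\Delta)=\sum_j\Tr\big(f'(\Delta)L_j\Delta L_j^\dagger-L_jf'(\Delta)\Delta L_j^\dagger\big).
\end{equation}
Furthermore, $\|\Delta(t)\|_1$ is nonincreasing. \hfill$\square$
\end{lemma}
\begin{proof}
The identity $\frac{\rd}{\rd t}\Tr f(\Delta)=\Tr(f'(\Delta)\dot\Delta)$ holds for polynomials. Its integral form extends to $f$ by uniform approximation of $f'$.

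Let $\lambda_i\ne0$ and $\psi_i$ be the eigenvalues and eigenvectors of $\Delta$. Since $(N+1)^k|\Delta|=(N+1)^k\Delta\,\mathrm{sgn}\Delta$ is of trace class for all $k$, we have $\psi_i\in\cS$ and $\sum_i|\lambda_i|\|(N+1)^k\psi_i\|^2<\infty$. The symmetry of $H$ gives
$$
\Tr\big(f'(\Delta)(G\Delta+\Delta G^\dagger)\big)
=\sum_i\lambda_if'(\lambda_i)\,2\,\mathrm{Re}\langle\psi_i,G\psi_i\rangle
=-\sum_{i,j}\lambda_if'(\lambda_i)\|L_j\psi_i\|^2,
$$
which proves (\ref{bal}).

Now take $f(x)=\sqrt{x^2+\eps^2}-\eps$, integrate in time, and let $\eps\to0$. Then $\Tr f(\Delta)\to\|\Delta\|_1$. The integrand is bounded by $\|\dot\Delta\|_1$ and converges to
$$
\sum_{i,j}\big(\lambda_i\langle L_j\psi_i,(\mathrm{sgn}\Delta)L_j\psi_i\rangle-|\lambda_i|\|L_j\psi_i\|^2\big)\leqslant0. \qedhere
$$
\end{proof}

\begin{lemma}\label{lem:exist}
Suppose $H$ is admissible. For every $s$ and every state $\rho$ with $\Tr(\rho V)<\infty$, there is a unique regular solution $\Phi_{t,s}(\rho)$, $t\geqslant s$, which starts at $\rho$. It satisfies
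\begin{equation}\label{mom}
\Tr(V\Phi_{t,s}(\rho))\leqslant\re^{-\gamma(t-s)}\Tr(V\rho)+(1-\re^{-\gamma(t-s)})\re^E.
\end{equation}
The maps $\Phi_{t,s}$ extend to positive trace-preserving contractions of the Hermitian trace-class operators, with $\Phi_{t,u}\Phi_{u,s}=\Phi_{t,s}$. \hfill$\square$
\end{lemma}
\begin{proof}
Let $P_n\uparrow I$ be finite-rank spectral projections of $V$. Replace $G$, $L_j$, $\rho$ by $P_nGP_n$, $P_nL_jP_n$, $P_n\rho P_n$. The resulting finite-dimensional equation has a positive solution $\rho_n(t)$ with nonincreasing trace. Since $\|V^{1/2}P_nL_j\psi\|\leqslant\|V^{1/2}L_j\psi\|$, the inequality (\ref{drift}) implies the bound (\ref{mom}) for $\rho_n$.

Hence, the $\rho_n$ take values in a compact set, and their derivatives are bounded in the trace norm on bounded intervals. A subsequence converges locally uniformly. The continuity property above allows passage to the limit in the integral equation. The limit has unit trace because $\Tr\,\cL_t(\rho)=0$, and it satisfies (\ref{mom}) by lower semicontinuity. Uniqueness, linearity and the extension by density follow from Lemma~\ref{lem:bal}.
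\end{proof}

The central quantity of the paper is
\begin{equation}\label{cI}
\cI_\eps(\rho):=\sum_j\big\|(\rho+\eps I)^{-1/2}L_j\rho^{1/2}\big\|_2^2.
\end{equation}
It measures the extent to which the couplings move $\rho$ into its own poorly populated eigenspaces. For an individual state, it can be of order $1/\eps$. The next lemma shows that, along a trajectory, it is on average only polylogarithmic in $1/\eps$. To simplify the formulas, we choose the unit of time so that $\kappa=1$ here and in Section~\ref{sec:over}. In particular, $\Gamma\geqslant3$.

\begin{lemma}\label{lem:logdet}
Let $u\geqslant2$ and $\eps=\re^{-u}$. If a regular solution satisfies $\Tr(\rho(t)\re^{\theta\sqrt N})\leqslant\re^u$ for $0\leqslant t\leqslant1$, then
$$
\int_0^1\cI_\eps(\rho(t))\rd t\leqslant\Gamma u^{C\nu}. \eqno\square
$$
\end{lemma}
\begin{proof}
Put $\tau=\rho(\rho+\eps I)^{-1}$. With $f(x)=\ln(1+x/\eps)$, the identity (\ref{bal}) becomes
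\begin{equation}\label{logdet}
\frac{\rd}{\rd t}\ln\det(I+\rho/\eps)=\cI_\eps(\rho)-\sum_j\Tr(L_j\tau L_j^\dagger).
\end{equation}
Choose $K=\lceil Cu^2\rceil$ so large that the moment bound gives $\Tr(\rho(N+1)^r1_{N>K})\leqslant\eps$. The subspace $N\leqslant K$ has dimension $D\leqslant(K+1)^\nu$. Since $\tau\leqslant I$ and $\tau\leqslant\rho/\eps$, it follows from (\ref{Gamma}) that the last sum in (\ref{logdet}) is at most
$$
\Gamma\,\Tr(\tau(N+1)^r)\leqslant\Gamma\big(D(K+1)^r+1\big).
$$
By the concavity of $f$, in the Fock basis $|n\rangle$,
$$
0\leqslant\ln\det(I+\rho/\eps)\leqslant\sum_nf(\langle n|\rho|n\rangle)\leqslant D(u+1)+1.
$$
Integration of (\ref{logdet}) completes the proof.
\end{proof}

\section{Overlap of two trajectories}\label{sec:over}

The first lemma involves no dynamics. It states that any two states with controlled tails are connected by a moderate power of a single quadrature.

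\begin{lemma}\label{lem:KL}
Let $b\geqslant\nu+1$. There is $\mu=\mu(\alpha,\theta,\nu,b)\geqslant b$ with the following property. For every Lagrangian subspace $\cV$ and any states $\rho,\sigma$ with $\Tr(\rho\re^{\theta N^\alpha})\leqslant\re^b$ and $\Tr(\sigma\re^{\theta N^\alpha})\leqslant\re^b$, there are a unit vector $v\in\cV$ and an integer $0\leqslant k\leqslant\mu$ such that
\begin{equation}\label{KL}
\|\sigma^{1/2}(v^{\rT}X)^k\rho^{1/2}\|_2\geqslant\re^{-\mu}.
\end{equation}
If $\alpha=1$, one can take $\mu=Cb$. \hfill$\square$
\end{lemma}
\begin{proof}
An orthogonal symplectic transformation is implemented by a unitary operator which commutes with $N$. We may therefore assume that $v^{\rT}X=v^{\rT}q$, with $v\in\mR^\nu$. Write $\rho=\sum_i|\phi_i\rangle\langle\phi_i|$ and $\sigma=\sum_j|\psi_j\rangle\langle\psi_j|$ in terms of unnormalised eigenvectors. The $\ell^2$-valued functions $f=(\phi_i)$ and $g=(\overline{\psi_j})$ satisfy
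\begin{equation}\label{fg}
\|\sigma^{1/2}(v^{\rT}q)^k\rho^{1/2}\|_2=\Big\|\int(v^{\rT}x)^kg(x)\otimes f(x)\,\rd x\Big\|.
\end{equation}

Suppose $\alpha=1$, and put $\beta=\tanh(\theta/2)$. Mehler's formula for the Hermite functions $h_n$ gives
$$
\sum_n\re^{-\theta|n|}|h_n(x+iy)|^2=\big(\pi(1-\re^{-2\theta})\big)^{-\nu/2}\re^{-\beta|x|^2+|y|^2/\beta}.
$$
By the Cauchy--Schwarz inequality, $f$ and $g$ extend to entire functions with
\begin{equation}\label{entire}
\|f(x+iy)\|^2,\ \|g(x+iy)\|^2\leqslant\re^{Cb-\beta|x|^2+|y|^2/\beta}.
\end{equation}
Hence, at least half of the unit mass of $\|f\|^2$ lies in a ball $|x|^2\leqslant Cb$. The volume of this ball is at most $\pi^{\nu/2}\re^{Cb}$, so it contains a point $x_0$ with $\|f(x_0)\|\geqslant\re^{-Cb}$. There is a similar point $x_1$ for $g$.

We use the following case of the minimum modulus theorem \cite[Chapter~I, Theorem~11]{Le}. If $\varphi$ is holomorphic for $|\zeta|\leqslant2\re$, with $\varphi(0)=1$ and $|\varphi|\leqslant B$, then $|\varphi|\geqslant B^{-7}$ in the unit disc, outside a union of discs whose radii sum to at most $\frac18$. By (\ref{entire}), this applies with $B=\re^{Cb}$ to
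$$
\varphi(\zeta)=\langle f(x_0),f(x_0+\zeta(x_1-x_0))\rangle/\|f(x_0)\|^2.
$$
Thus, $\|f\|\geqslant\re^{-Cb}$ on at least three quarters of the segment $[x_0,x_1]$. The same is true of $g$, so that $\|g\otimes f\|\geqslant\re^{-Cb}$ at some real point.

Let $F(\xi)=\int\re^{i\xi^{\rT}x}g(x)\otimes f(x)\rd x$. Fourier inversion gives $\int\|F(\xi)\|\rd\xi\geqslant\re^{-Cb}$. On the other hand, shifting the contour by $i\beta\xi/2$ and using (\ref{entire}) gives $\|F(\xi)\|\leqslant\re^{Cb-\beta|\xi|^2/4}$. Consequently, there is $\xi=|\xi|v$, with $|v|=1$, such that
$$
|\xi|^2\leqslant Cb,\qquad\|F(\xi)\|\geqslant\re^{-C_1b},
$$
where $C_1$ depends only on $\theta$. Replace $\re^{i\xi^{\rT}x}$ with the first $l$ terms of its Taylor series. The error in $F(\xi)$ is at most
$$
\frac{|\xi|^l}{l!}\int|v^{\rT}x|^l\re^{Cb-\beta|x|^2}\rd x\leqslant\re^{Cb}(Cb/l)^{l/2}.
$$
This is at most $\frac12\re^{-C_1b}$ for $l=\lceil C_2b\rceil$, with $C_2$ large enough. Since $\sum_k|\xi|^k/k!=\re^{|\xi|}$, one of the norms (\ref{fg}) with $k<l$ is at least $\frac12\re^{-C_1b-|\xi|}$. This proves (\ref{KL}) with $\mu=Cb$.

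Now suppose $\alpha=\frac12$. The pairs $(\rho,\sigma)$ form a compact set, on which each of the norms (\ref{fg}) is continuous. It therefore suffices to show that, for a given pair, these norms do not all vanish. A vector $\phi$ in the domain of $\re^{\theta\sqrt N/2}$ satisfies
$$
\|q_j^k\phi\|+\|p_j^k\phi\|\leqslant2^{1+k/2}\|(N+k)^{k/2}\phi\|\leqslant c^{k+1}k!
$$
for some $c$. Hence, $\phi$ and its Fourier transform are square integrable with an exponential weight, and $\phi$ is real analytic. If all the norms (\ref{fg}) vanished, the exponentially integrable function $\overline{\psi_1}\phi_1$ would have zero moments of all orders, and would thus be zero. This is impossible for a product of nonzero real analytic functions.
\end{proof}

\begin{lemma}\label{lem:over}
Suppose (\ref{cond}) holds, $\kappa=1$, and $b,\mu$ are as in Lemma~\ref{lem:KL}. Let $\rho(t)$ and $\sigma(t)$ be regular solutions whose expectations of $\re^{\theta N^\alpha}$ are at most $\re^b$ for $0\leqslant t\leqslant1$. Then
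\begin{equation}\label{delta}
\|\rho(1)-\sigma(1)\|_1\leqslant2-\delta,\qquad\delta:=(\Gamma\mu^\nu)^{-C\mu}.
\end{equation}
\hfill$\square$
\end{lemma}
\begin{proof}
Let $u\geqslant\mu$ be a parameter to be chosen later, and put $\eps=\re^{-u}$. By Lemma~\ref{lem:logdet}, there is a time in $[0,1]$ at which
\begin{equation}\label{Lam}
\cI_\eps(\rho)+\cI_\eps(\sigma)\leqslant\Lambda^2,\qquad\Lambda:=\Gamma u^{C\nu}\geqslant\Gamma\mu.
\end{equation}
We work at this time and take $v$ and $k$ from Lemma~\ref{lem:KL}. Write $v=M^{\rT}c$, with $|c|\leqslant1$. Then
$$
v^{\rT}X=\tfrac12(Y+Y^\dagger),\qquad Y:=\sum_{j=1}^{m/2}(c_j-ic_{j+m/2})L_j.
$$
The operator $Y$ is linear in the $a_j$ and $a_j^\dagger$. Applying (\ref{Gamma}) to the vacuum and to one-photon vectors shows that its two coefficient vectors have norms at most $C\sqrt\Gamma$. Also, $\Tr(\rho(N+l)^l)\leqslant\re^\mu(Cl^2)^l$. Therefore, any product $W$ of at most $2\mu+1$ factors, each equal to $Y$ or $Y^\dagger$, satisfies
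\begin{equation}\label{words}
\|W\rho^{1/2}\|_2\leqslant(\Gamma\mu)^{C\mu}\leqslant\Lambda^{C\mu}.
\end{equation}

We now absorb $Y$ into $\rho^{1/2}$ by writing
\begin{equation}\label{absorb}
Y\rho^{1/2}=\rho^{1/2}B+Z,
\end{equation}
where
$$
B:=\rho^{1/2}(\rho+\eps I)^{-1}Y\rho^{1/2},\qquad Z:=\eps(\rho+\eps I)^{-1}Y\rho^{1/2}.
$$
The Cauchy--Schwarz inequality and (\ref{Lam}) give $\|(\rho+\eps I)^{-1/2}Y\rho^{1/2}\|_2\leqslant\Lambda$, so that $\|B\|\leqslant\Lambda$ and $\|Z\|_2\leqslant\sqrt\eps\Lambda$. Since $Z=Y\rho^{1/2}-\rho^{1/2}B$, it follows from (\ref{words}) that, for $l\leqslant\mu$,
$$
\|Y^lZ\|_2^2\leqslant\|Z\|_2\,\|(Y^\dagger)^lY^lZ\|_2\leqslant\sqrt\eps\Lambda^{C\mu}.
$$
Iteration of (\ref{absorb}) yields $Y^j\rho^{1/2}=\rho^{1/2}B^j+\sum_{l<j}Y^lZB^{j-1-l}$. Thus,
$$
\|Y^j\rho^{1/2}-\rho^{1/2}B^j\|_2\leqslant\eps^{1/4}\Lambda^{C\mu},\qquad j\leqslant\mu.
$$
The same argument applies to $\sigma$, with its own operator $B$. Multiplying the two approximations, we obtain, for $i,j\leqslant\mu$,
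\begin{equation}\label{ij}
\|\sigma^{1/2}(Y^\dagger)^iY^j\rho^{1/2}\|_2\leqslant\Lambda^{C\mu}\big(\|\sigma^{1/2}\rho^{1/2}\|_2+\eps^{1/4}\big).
\end{equation}

The commutator $\chi=[Y,Y^\dagger]$ is a scalar with $|\chi|\leqslant C\Gamma$, and
$$
(Y+Y^\dagger)^k=\sum_{i+j+2l=k}\frac{k!}{i!\,j!\,l!}\Big(\frac\chi2\Big)^l(Y^\dagger)^iY^j.
$$
The absolute values of the coefficients sum to at most $\Lambda^{C\mu}$. Hence, (\ref{KL}) and (\ref{ij}) imply that
\begin{equation}\label{final}
\re^{-\mu}\leqslant\Lambda^{C\mu}\big(\sqrt{\Tr(\rho\sigma)}+\re^{-u/4}\big).
\end{equation}

None of the constants so far depends on $u$. Take $u=C_0\mu^3\ln\Gamma$, with $C_0\geqslant\re$. Since $\nu\ln\ln\Gamma\leqslant\ln\Gamma+\nu\ln\nu$ and $\nu\leqslant\mu$,
$$
\ln\Lambda\leqslant C(\ln\Gamma+\nu\ln\mu+\nu\ln C_0).
$$
In particular, $\mu\ln\Lambda\leqslant C\mu^3\ln\Gamma\ln C_0$. For a large enough $C_0=C_0(\theta,r)$, the term $\Lambda^{C\mu}\re^{-u/4}$ in (\ref{final}) is therefore at most $\frac12\re^{-\mu}$, and $\Tr(\rho\sigma)\geqslant(\Gamma\mu^\nu)^{-C\mu}$.

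The Fuchs--van de Graaf inequality \cite{FG} now gives
\begin{equation}\label{FvG}
\|\rho-\sigma\|_1\leqslant2\sqrt{1-\|\sigma^{1/2}\rho^{1/2}\|_1^2}\leqslant2-\Tr(\rho\sigma).
\end{equation}
By Lemma~\ref{lem:bal}, the resulting bound persists until time $1$.
\end{proof}

\section{Hamiltonian-independent exponential stability}\label{sec:main}

We return to general units of time and prove the main result.

\begin{theorem}\label{th:main}
Suppose there is no uncoupled mode. Then there is $\lambda>0$, depending only on $\nu,\kappa,\Gamma,r,\alpha,\theta,\gamma,E$, such that
\begin{equation}\label{main}
\|\Phi_{t,s}(\rho)-\Phi_{t,s}(\sigma)\|_1\leqslant\big(3+\re^{-E}\Tr(V(\rho+\sigma))\big)\re^{-\lambda(t-s)}
\end{equation}
for every admissible Hamiltonian, all states $\rho,\sigma$ and all $t\geqslant s$. If $\alpha=1$, one can take
\begin{equation}\label{rate}
\lambda=\min(\kappa,\gamma)\,\big(\Gamma E^\nu/\kappa\big)^{-CE},
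\end{equation}
where $C$ depends only on $\theta$ and $r$. \hfill$\square$
\end{theorem}
\begin{proof}
Let $T=1/\min(\kappa,\gamma)$ and $\Phi=\Phi_{s+T,s}$. Take $\delta\leqslant1$ from Lemma~\ref{lem:over}, with $b=E+3$ and with $\Gamma/\kappa$ in place of $\Gamma$. Define
$$
w=\delta^2/64,\qquad\beta=w\re^{-E}/8,\qquad V_\beta=I+\beta V,
$$
and consider the norm $\|\Delta\|_V:=\|V_\beta^{1/2}\Delta V_\beta^{1/2}\|_1\geqslant\|\Delta\|_1$. We claim that
\begin{equation}\label{contr}
\|\Phi(\Delta)\|_V\leqslant(1-w/12)\|\Delta\|_V
\end{equation}
for all traceless Hermitian $\Delta$ of finite norm.

The Jordan decomposition of $V_\beta^{1/2}\Delta V_\beta^{1/2}$ shows that, up to a positive factor, $\Delta=\rho-\sigma$ for two states with
$$
\|\Delta\|_V=2+\beta y,\qquad y:=\Tr(V(\rho+\sigma)).
$$
By (\ref{mom}), the images $\rho'=\Phi(\rho)$ and $\sigma'=\Phi(\sigma)$ satisfy $y':=\Tr(V(\rho'+\sigma'))\leqslant y/2+2\re^E$.

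If $y\geqslant8\re^E$, then $\|\Phi(\Delta)\|_V\leqslant2+\beta y'\leqslant2+\frac34\beta y$. This implies (\ref{contr}) because $\beta y\geqslant w$ and $w\leqslant1$.

If $y<8\re^E$, the expectation of $V$ stays below $\re^b$ along both trajectories. Lemmas~\ref{lem:over} and \ref{lem:bal} then give $\|\rho'-\sigma'\|_1\leqslant2-\delta$. Write $V_\beta^{1/2}=I+S$, where $S^2\leqslant\beta V$. Since $\|S\rho'\|_1\leqslant\|S(\rho')^{1/2}\|_2$, and similarly for $\sigma'$, expansion of $(I+S)(\rho'-\sigma')(I+S)$ gives
$$
\|\Phi(\Delta)\|_V\leqslant2-\delta+2\sqrt{2\beta y'}+\beta y'\leqslant2-\delta+4\sqrt w=2-\delta/2.
$$
Here, we used $\beta y'\leqslant w$. Since $\delta/4\geqslant w/12$, this again implies (\ref{contr}).

Iterating (\ref{contr}), and using trace-norm contractivity on the remaining time interval, we obtain (\ref{main}) with $\lambda=\delta^2/(768T)$. If $\alpha=1$, then $\mu\leqslant CE$ in (\ref{delta}), which leads to (\ref{rate}).
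\end{proof}

The rate also controls the effect of finite errors on the generated state and its purity.

\begin{corollary}\label{cor:sens}
Under the conditions of Theorem~\ref{th:main}, a constant admissible Hamiltonian $H$ has a unique invariant state $\rho_*$. This state attracts all initial states and satisfies $\Tr(V\rho_*)\leqslant\re^E$.

Let $H'$ be another such Hamiltonian, with the same $V$ and the same constants, and let $\rho_*'$ be its invariant state. With $\eps=\|(H-H')(\rho_*')^{1/2}\|_2$,
\begin{equation}\label{sens}
\tfrac12\big|\Tr\rho_*^2-\Tr(\rho_*')^2\big|\leqslant\|\rho_*-\rho_*'\|_1\leqslant\frac{2\eps}\lambda\Big(1+\ln_+\frac{5\lambda}{2\eps}\Big).
\end{equation}
\hfill$\square$
\end{corollary}
\begin{proof}
Write $\Phi_t=\Phi_{t,0}$. If $\Tr(V\rho)<\infty$, then (\ref{main}), applied to $\rho$ and $\Phi_u(\rho)$, and (\ref{mom}) show that $\Phi_t(\rho)$ is Cauchy as $t\to\infty$. Its limit $\rho_*$ is invariant, does not depend on $\rho$, and obeys the moment bound. Density and contractivity extend the convergence to all states.

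Next, $\cL(\rho_*')=-i[H-H',\rho_*']$ has trace norm at most $2\eps$. By contractivity and the semigroup property, $\|\Phi_t(\rho_*')-\rho_*'\|_1\leqslant2\eps t$. Together with (\ref{main}), this gives $\|\rho_*-\rho_*'\|_1\leqslant2\eps t+5\re^{-\lambda t}$. Minimisation over $t\geqslant0$ proves the second inequality in (\ref{sens}). The first one follows from $\|\rho_*+\rho_*'\|\leqslant2$.
\end{proof}

\section{Admissible perturbations and the stability criterion}\label{sec:crit}

In this section, there are no additional couplings and the nominal matrix $A$ is Hurwitz. There is then a matrix $\Pi\succ0$ with $A^{\rT}\Pi+\Pi A\prec0$. By Williamson's theorem, after a symplectic change of variables and a rescaling of $\Pi$,
\begin{equation}\label{Q}
\tfrac12X^{\rT}\Pi X=Q+\mathrm{const},\qquad Q=\sum_k\omega_ka_k^\dagger a_k,\qquad\omega_k\geqslant1.
\end{equation}

\begin{lemma}\label{lem:adm}
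In the coordinates (\ref{Q}), consider a Hamiltonian with the regularity specified in Section~\ref{sec:sys} and of the form
$$
H(t)=H_0+H_1(t)+F(t)^{\rT}X+\int_{\mR^{2\nu}}\re^{i\xi^{\rT}X}\varpi_t(\rd\xi).
$$
Here, $H_1(t)$ preserves the eigenspaces of $Q$, and $F(t)\in\mR^{2\nu}$ satisfies $|F(t)|\leqslant F_0$.

(i) If $\varpi_t=0$, then $H$ is admissible with $\alpha=1$ and $E\leqslant c_1(1+F_0^2)$, where $\theta,\gamma,c_1$ depend only on $R,M,\Pi$.

(ii) If $\sup_t\int\re^{c_0|\xi|}|\varpi_t|(\rd\xi)<\infty$ for some $c_0>0$, then $H$ is admissible with $\alpha=\frac12$.

In both cases, the constants do not depend on $H_1$. \hfill$\square$
\end{lemma}
\begin{proof}
Take $V=\phi(Q)$, where $\phi(x)=\exp(\theta(x+1)^\alpha)$ and $\theta\leqslant1$. The term $H_1$ does not contribute to (\ref{drift}). In this proof, $c$ and the implied constants depend only on $R,M,\Pi$.

The nominal Heisenberg generator $\cG_0$ satisfies $\cG_0(I)=0$ and, by the choice of $\Pi$, $\cG_0(Q)\leqslant-cQ+O(1)$. Let $Q_n$ be the eigenvalue of $Q$ on the Fock vector $|n\rangle$. The entry $\langle n'|\cG_0(\phi(Q))|n\rangle$ vanishes unless $|n'-n|_1\leqslant2$. It is a linear combination of the values $\phi(Q_{n''})$ with $|n''-n|_1\leqslant2$, whose coefficients are $O(Q_n+1)$ and do not depend on $\phi$.

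Under bounded shifts of the argument, $\phi'$ changes by a bounded factor, and
$$
|\phi''(x)|/\phi'(x)\leqslant\theta(x+1)^{\alpha-1}+(x+1)^{-1}.
$$
Expand $\phi(Q_{n''})$ about $Q_n$ by Taylor's formula. The constant term cancels, and the linear term gives $\phi'(Q_n)\langle n'|\cG_0(Q)|n\rangle$. Replacing $\phi'(Q_n)$ by $\sqrt{\phi'(Q_n)\phi'(Q_{n'})}$ makes an error of the same order as the Taylor remainder. Thus,
$$
\cG_0(V)=\phi'(Q)^{1/2}\big(\cG_0(Q)+\mathcal R\big)\phi'(Q)^{1/2},
$$
where $\mathcal R$ has boundedly many nonzero entries in each row, of size $O(\theta(Q_n+1)+1)$. By Schur's test, $\mathcal R\leqslant O(\theta(Q+1)+1)$. The same test gives $i[F^{\rT}X,V]\leqslant O(F_0\sqrt{Q+1})\phi'(Q)$. Hence, for $\varpi_t=0$ and any sufficiently small fixed $\theta$,
\begin{equation}\label{GV}
\cG_t(V)\leqslant\big(c_3-c_2(Q+1)^\alpha\big)V,
\end{equation}
where $c_2>0$ depends only on $\theta$ and the nominal data, and $c_3=O(1+F_0^2)$.

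Consider separately the eigenspaces on which $(Q+1)^\alpha$ is larger or smaller than $1+c_3/c_2$. This turns (\ref{GV}) into (\ref{drift}), with $\gamma=c_2$ and $E=O(1+c_3/c_2)$, and proves (i).

For (ii), let $\alpha=\frac12$ and $S_l=\min(V,l)^{1/2}$. The entries of $\xi^{\rT}X$ are $O(|\xi|\sqrt{Q_n+1})$, while the increments of $\ln S_l$ between neighbouring Fock vectors are $O(\theta/\sqrt{Q_n+1})$. Therefore, $S_l\xi^{\rT}XS_l^{-1}-\xi^{\rT}X$ has norm $O(\theta|\xi|)$, uniformly in $l$. The bounded perturbation theorem for groups, followed by $l\to\infty$, gives
$$
\|V^{1/2}\re^{i\xi^{\rT}X}V^{-1/2}\|\leqslant\re^{O(\theta|\xi|)}.
$$
For small $\theta$, the Weyl integral thus only increases the constant $c_3$ in (\ref{GV}).
\end{proof}

Admissibility itself does not depend on the canonical coordinates. Indeed, the number operator $N'$ of other coordinates is quadratic in $X$, so that, for some $c$ and all $k\geqslant1$,
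$$
\|(N'+1)^k\psi\|\leqslant c^k\|(N+2k)^k\psi\|\leqslant(c'k^{1/\alpha})^k\|\re^{\theta N^\alpha/2}\psi\|.
$$
Taking $k=\lfloor(n/\re c')^\alpha\rfloor$ bounds the component of $\psi$ in the subspace $N'=n$ by $\re^{-k}\|\re^{\theta N^\alpha/2}\psi\|$. Summation over $n$ shows that a multiple of $V$ satisfies (\ref{V}) for $N'$, with a smaller $\theta$. Multiplying $V$ by a constant only changes $E$.

\begin{theorem}\label{th:crit}
Suppose $A$ is Hurwitz and there are no additional couplings. The following are equivalent:

(i) there is no uncoupled mode;

(ii) all admissible Hamiltonians satisfy (\ref{main}), with a rate determined by the couplings and the admissibility constants;

(iii) every constant admissible Hamiltonian has exactly one invariant state. \hfill$\square$
\end{theorem}
\begin{proof}
Theorem~\ref{th:main} and the proof of Corollary~\ref{cor:sens} show that (i) implies (ii), and (ii) implies (iii).

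Suppose (i) fails, and choose coordinates in which $(q_1,p_1)$ is uncoupled. The nominal Hamiltonian $H_0$ is admissible, with some $V$. Any limit point of the time averages of a solution with bounded $\Tr(\rho V)$ is an invariant state $\rho_*$, with $\Tr(\rho_*V)<\infty$.

For $j=0,1$, define the isometries $S_j|n_1,n_2,\ldots\rangle=|2n_1+j,n_2,\ldots\rangle$. They commute with the couplings and their adjoints, and their ranges are orthogonal complements of each other. Put
$$
H'=\sum_{j=0}^1S_jH_0S_j^\dagger,\qquad V'=\sum_{j=0}^1S_jVS_j^\dagger.
$$
The new system is a direct sum of two copies of the nominal one, so (\ref{drift}) holds for $H'$ and $V'$. Since $S_j^\dagger NS_j\leqslant2N+1$, the operator $H'$ has the required regularity, and a multiple of $V'$ satisfies (\ref{V}) with a smaller $\theta$. Thus, $H'$ is admissible. It has two orthogonal invariant states $S_j\rho_*S_j^\dagger$, so that (iii) fails.
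\end{proof}

\section{Slowly relaxing systems}\label{sec:slow}

We now show that the exponent in (\ref{rate}) is nearly optimal. The construction uses a strong Hamiltonian to mix states which carry the system towards the vacuum with much more numerous states which carry it away.

\begin{lemma}\label{lem:mix}
Let $\cG_0$ be the Heisenberg generator of a finite-dimensional system with zero Hamiltonian, and let $F$ be a Hermitian matrix which commutes with $\cG_0(F)$. On each eigenspace of $F$, let $D$ be the scalar given by the normalised trace of $\cG_0(F)$ over that eigenspace. For any $T,\eps>0$, there is a constant Hamiltonian, commuting with $F$, for which all solutions satisfy
$$
\Big|\Tr(F\rho(t))-\Tr(F\rho(0))-\int_0^t\Tr(D\rho(s))\rd s\Big|\leqslant\eps,\qquad0\leqslant t\leqslant T. \eqno\square
$$
\end{lemma}
\begin{proof}
In each eigenspace of $F$, take the discrete Fourier transform of an eigenbasis of $\cG_0(F)$. In the resulting basis, the diagonal part of $\cG_0(F)$ is $D$. Let $H_1$ be diagonal in this basis, with distinct eigenvalues. There is then a Hermitian $F_1$ with $i[H_1,F_1]=D-\cG_0(F)$. For the Hamiltonian $\Omega H_1$, the Heisenberg generator maps $F+F_1/\Omega$ to $D+\cG_0(F_1)/\Omega$. It remains to take $\Omega$ large.
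\end{proof}

\begin{theorem}\label{th:slow}
Consider the linear couplings $L_k=a_k$, $k=1,\ldots,\nu$, for which $\kappa=\frac12$. Let $\alpha=\theta=r=1$, $\gamma=\frac12$ and $E=K$, where $K\geqslant\max(\nu+1,8)$ is an integer.

(i) Without additional couplings, there is a constant admissible Hamiltonian for which (\ref{main}) can hold only if
$$
\lambda\leqslant2(K+4)(7/5)^{-\nu\lfloor K/4\rfloor}.
$$

(ii) For any $\Gamma\geqslant2$, there is an additional coupling, consistent with (\ref{Gamma}), for which $H=0$ is admissible and (\ref{main}) can hold only if $\lambda\leqslant4K!\,\Gamma^{1-K}$. \hfill$\square$
\end{theorem}
\begin{proof}
The loss generator acts on functions of $N$ as
\begin{equation}\label{loss}
\cG_0(f(N))=N\big(f(N-1)-f(N)\big).
\end{equation}
Hence, $V=\exp(\max(N,K))$ satisfies (\ref{drift}). Hamiltonians and additional couplings which are supported on the subspace $N\leqslant K$ do not affect this inequality. This subspace is invariant, and we restrict the system to it.

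(i) Let $d_w$ be the dimension of the shell $N=w$, and put $s_w=wd_w$. With $J=\lfloor K/4\rfloor$, assign to this shell the level
$$
\ell(w)=\min(w,K+1-w,J+1).
$$
Level $0$ is the vacuum. For $1\leqslant j\leqslant J$, level $j$ consists of the shells $j$ and $K+1-j$. The loss of a photon lowers the level from the first of them and raises it from the second. Define
\begin{equation}\label{incr}
\Delta_1=1,\qquad\Delta_{j+1}=\Delta_j\frac{s_j}{s_{K+1-j}},\qquad f_j=\sum_{i=1}^j\Delta_i,\qquad F=f_{\ell(N)}.
\end{equation}
By (\ref{loss}), the trace of $\cG_0(F)$ over a level $1\leqslant j\leqslant J$ is $-s_j\Delta_j+s_{K+1-j}\Delta_{j+1}=0$. It is also zero over level $0$. Over the top level, which contains the shell $J+1$, it equals $-s_{J+1}\Delta_{J+1}$. The operator $D$ of Lemma~\ref{lem:mix} therefore satisfies $D\geqslant-(J+1)\Delta_{J+1}$.

Apply that lemma with $\eps=\frac14$ and $T=(4(J+1)\Delta_{J+1})^{-1}$. The vacuum is invariant, since it spans an eigenspace of $F$. A solution which starts in the top level satisfies $\Tr(F\rho(T))\geqslant f_{J+1}-\frac12$. Since $F\leqslant f_{J+1}(I-|0\rangle\langle0|)$ and $f_{J+1}\geqslant1$, its vacuum population is at most $\frac12$. Thus,
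\begin{equation}\label{far}
\big\|\rho(T)-|0\rangle\langle0|\big\|_1\geqslant1.
\end{equation}
Comparison with (\ref{main}) gives $\lambda\leqslant(\ln5)/T$. Finally, $s_w=w(w+1)\cdots(w+\nu-1)/(\nu-1)!$, so that, for $j\leqslant J$,
$$
\frac{s_{K+1-j}}{s_j}\geqslant\prod_{i=0}^{\nu-1}\frac{3K/4+i}{K/4+i}\geqslant(7/5)^\nu.
$$
Hence, $\Delta_{J+1}\leqslant(7/5)^{-\nu J}$, which proves (i).

(ii) Add the coupling $\sqrt\Gamma\sum_{w=1}^{K-1}|w+1\rangle\langle w|$, where $|w\rangle$ has $w$ photons in the first mode and none in the others. The populations of these vectors follow a birth and death chain with an absorbing vacuum. Use $\Delta_1=1$, $\Delta_{w+1}=w\Delta_w/\Gamma$ and $F=f_N$, where $f_w=\sum_{i\leqslant w}\Delta_i$. The generator applied to $F$ vanishes at $w<K$ and equals $-K!\,\Gamma^{1-K}$ at $w=K$. As before, the solution which starts at $|K\rangle$ satisfies (\ref{far}) with $T=\Gamma^{K-1}/(2K!)$.
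\end{proof}

Let $\lambda_*$ be the best rate which is valid for all admissible Hamiltonians in the setting of (i). Theorems~\ref{th:main} and \ref{th:slow} give absolute constants $c,C>0$ such that, for all large integers $E\geqslant\nu+1$,
$$
c\nu E\leqslant\ln(1/\lambda_*)\leqslant C\nu E\ln E.
$$
When additional couplings with $\Gamma\geqslant E^{2\nu}$ are allowed, the upper and lower bounds are both of order $E\ln\Gamma$.

\section{An application to cascaded one-mode oscillators}\label{sec:casc}

Consider a cascade of $\nu$ one-mode oscillators, as in \cite{VPJ1}, with Hurwitz matrices $A_k$ and coupling matrices $M_k\in\mR^{m\times2}$. When the variables are ordered by modes, $M=[M_1\ \cdots\ M_\nu]$, and $A$ is block lower triangular, with the diagonal blocks $A_k$.

Theorem~\ref{th:crit} decides the absolute stability of the cascade from $M$ alone. In particular, $m\geqslant\nu$ is necessary, and $\mathrm{rank}M=2\nu$ is sufficient. For the generation of a pure state, the latter condition is also necessary. Indeed, in coordinates where this state is the vacuum, it is annihilated by every $L_j$; see \cite{Y}. The $L_j$ are then linear combinations of the $a_k$, so that $\mathrm{im}M^{\rT}$ is a symplectic subspace. Such a subspace satisfies (\ref{cond}) only if it is the whole space. A pure state generator is therefore absolutely stable exactly when it has $\nu$ linearly independent complex couplings.

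For a quantitative statement, suppose $A_k+A_k^{\rT}\prec0$ for all $k$. This can always be achieved by symplectic transformations of the individual oscillators. Take $\Pi=\mathrm{diag}(\omega_kI_2)$. The off-diagonal blocks of $\Pi^{1/2}A\Pi^{-1/2}$ carry the factors $\sqrt{\omega_j/\omega_k}$ with $j>k$. Thus, $A^{\rT}\Pi+\Pi A\prec0$ if the weights decrease fast enough, and (\ref{Q}) holds in the given coordinates.

Lemma~\ref{lem:adm} now applies with any polynomially bounded real function
$$
H_1(t)=h(t,a_1^\dagger a_1,\ldots,a_\nu^\dagger a_\nu).
$$
This includes detunings and self-Kerr and cross-Kerr nonlinearities of any size and modulation speed. If (\ref{cond}) holds and the coherent drive has amplitude at most $F_0$, then (\ref{rate}) gives
$$
\lambda\geqslant(2+F_0)^{-c(1+F_0^2)},
$$
where $c$ depends only on the nominal cascade.

If (\ref{cond}) fails, it is restored by arbitrarily weak intrinsic losses $\sqrt\eta\,a_k$, $0<\eta\leqslant1$. These give $\kappa\geqslant\eta/2$ and replace $A$ by $A-\frac\eta2I$, so the constants in the proof of Lemma~\ref{lem:adm} are uniform in $\eta$. The rate is then at least polynomial in the loss:
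$$
\lambda\geqslant\Big(\frac\eta{2+F_0}\Big)^{c(1+F_0^2)}.
$$
In either case, part (ii) of Lemma~\ref{lem:adm} shows that exponential stability persists under Weyl perturbations of the Hamiltonian, as considered in \cite{VPJ2}, whose Fourier transforms have an exponential moment. These include Josephson cosine potentials of any amplitude.

\section{Conclusion}\label{sec:conc}

For networks of open quantum oscillators, a bound on the photon number tails forces exponential forgetting for every Hamiltonian precisely when no mode is uncoupled from the fields. The rate is controlled by the couplings and the energy scale, and it also bounds the sensitivity of the invariant state and its purity to finite errors.

Three questions remain open. For pure loss, our bounds on $\ln(1/\lambda_*)$ differ by a factor of $\ln E$. For $\alpha=\frac12$, the rate is uniform over the Hamiltonians but is not explicit. Finally, the necessity part of the criterion uses uncertainties which act jointly on several modes, so it does not settle the case of lossless cascades with few channels and only on-site uncertainties.

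\appendix

\section{Contraction rates for finite-level systems}\label{sec:fin}

Consider (\ref{master}) in dimension $d$, with any piecewise continuous Hamiltonian and with $\|\sum_jL_j^\dagger L_j\|,\|\sum_jL_jL_j^\dagger\|\leqslant\Gamma$. Put $\cJ(\rho)=\rho+\sum_jL_j\rho L_j^\dagger$, and suppose that, for some $k\geqslant1$ and $0<\eta\leqslant1$,
\begin{equation}\label{eta}
\Tr\big(\cJ^k(\rho)\cJ^k(\sigma)\big)\geqslant\eta\qquad\text{for all states }\rho,\sigma.
\end{equation}
The supports of $\cJ^k(\rho)$ increase with $k$ and become invariant under the $L_j$ after at most $d-1$ steps. By compactness, (\ref{eta}) therefore holds for some $k$ and $\eta$ exactly when the criterion of \cite{WMT} is satisfied. The following rate is quasi-polynomial in $d$ whenever $k$, $\Gamma$ and $\ln(1/\eta)$ are polylogarithmic.

\begin{theorem}\label{th:fin}
Suppose (\ref{eta}) holds, and put $w=2+\Gamma+k+\ln(d/\eta)$. There is an absolute constant $C$ such that, for every Hamiltonian and all traceless Hermitian $\Delta$,
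$$
\|\Phi_{s+1,s}(\Delta)\|_1\leqslant\big(1-\eta(Cdw^2)^{-2k}\big)\|\Delta\|_1. \eqno\square
$$
\end{theorem}
\begin{proof}
It suffices to consider $\Delta=\rho-\sigma$ for orthogonal states. Let $\eps=\re^{-u}$, with $u>0$. By (\ref{logdet}), there is a time in $[s,s+1]$ at which
$$
\cI_\eps(\rho)+\cI_\eps(\sigma)\leqslant2d(u+1+\Gamma).
$$
The trace of a positive matrix bounds its norm, so (\ref{cI}) implies that $\sum_jL_j\rho L_j^\dagger\leqslant\cI_\eps(\rho)(\rho+\eps I)$. Hence,
$$
\cJ(\rho+\eps I)\leqslant\Lambda(\rho+\eps I),\qquad\Lambda:=3d(u+1+\Gamma).
$$
The map $\cJ$ is positive, so $\cJ^k(\rho)\leqslant\Lambda^k(\rho+\eps I)$, and similarly for $\sigma$. Now (\ref{eta}) gives
$$
\eta\leqslant\Lambda^{2k}\big(\Tr(\rho\sigma)+3d\eps\big).
$$
For $u=C_0w^2$, with a large absolute constant $C_0$, we have $6d\eps\Lambda^{2k}\leqslant\eta$. Thus, $\Tr(\rho\sigma)\geqslant\frac12\eta\Lambda^{-2k}$, and the claim follows from (\ref{FvG}) and contractivity.
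\end{proof}

\section{Memory time of damped qubit registers}\label{sec:qubits}

Consider $n$ qubits with the couplings $\sigma_k^-$ and $\sqrt\vartheta\,\sigma_k^+$, $k=1,\ldots,n$, where $\vartheta\in[0,1)$ is the Boltzmann factor. Let $T_n(\vartheta)$ be the supremum of the times $t$ at which $\|\Phi_{t,0}(\rho-\sigma)\|_1\geqslant1$ for some Hamiltonian $H(\cdot)$ and some states $\rho,\sigma$.

For comparison, depolarising noise erases information in logarithmic time \cite{ABIN}, while non-unital noise permits exponentially long computation \cite{BGH}. If a fixed amount of amplitude damping acts between consecutive unitary gates, the memory time is at most exponential in $n$, because every step leaves an exponentially small weight in the ground state. Continuously acting Hamiltonians can do much better at zero temperature.

\begin{theorem}\label{th:qubits}
As $n\to\infty$,
$$
\ln T_n(0)=\Theta(n^2),\qquad\ln T_n(\vartheta)=\Theta(n)\quad\text{for fixed }0<\vartheta<1.
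$$
The lower bounds are attained by constant Hamiltonians. \hfill$\square$
\end{theorem}
\begin{proof}
Let $N$ count the excited qubits, and put $s_w=w\binom nw$, so that $s_{w+1}/s_w=(n-w)/w$.

\emph{Upper bound for $\vartheta=0$.} The Gram matrix of $I,\sigma^-,\sigma^+,\sigma^+\sigma^-$ has smallest eigenvalue $(3-\sqrt5)/2>\frac13$. For a set $S$ of qubits, let $\sigma_S^\pm=\prod_{k\in S}\sigma_k^\pm$. Taking tensor products gives $\sum_{S,S'}|\langle\psi,\sigma_{S'}^+\sigma_S^-\phi\rangle|^2\geqslant3^{-n}$ for all unit vectors $\phi,\psi$. Also, $\cJ^n(\rho)\geqslant\sum_S\sigma_S^-\rho\sigma_S^+$. Thus, (\ref{eta}) holds with $k=n$ and $\eta=3^{-n}$. Theorem~\ref{th:fin}, with $\Gamma=n$ and $d=2^n$, yields
$$
\log_2T_n(0)\leqslant2n^2+O(n\log n).
$$

\emph{Lower bound for $\vartheta=0$.} The identity (\ref{loss}) holds for qubits, so the construction (\ref{incr})--(\ref{far}) applies with $K=\lfloor n/2\rfloor$. We have $s_{w+1}/s_w\geqslant1$ for $w\leqslant K$, and $s_{w+1}/s_w\geqslant\frac53$ for $w\leqslant3K/4$. Hence, $s_{K+1-j}/s_j\geqslant(5/3)^{K/2}$ for $j\leqslant J=\lfloor K/4\rfloor$. This gives $\Delta_{J+1}\leqslant(5/3)^{-JK/2}$, and $T_n(0)\geqslant\re^{cn^2}$ for large $n$.

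\emph{Upper bound for $\vartheta>0$.} We adapt the differential method for reverse hypercontractivity \cite{MOS}. The constants $c,C$ may now depend on $\vartheta$. Let $\tau=2^{-n}\Tr$ and $f=2^n\rho(t)$. By continuity, we may assume that $\rho(0)\succ0$, so that $f\succ0$ at all times. In an eigenbasis of $f$, with eigenvalues $f_i$, put
$$
S_{ij}=\sum_k\big(|\langle i|\sigma_k^-|j\rangle|^2+|\langle i|\sigma_k^+|j\rangle|^2\big).
$$
This matrix is symmetric, with row sums $n$. The rate $Q_{ij}=\sum_L|\langle i|L|j\rangle|^2$, summed over all the couplings, lies in $[\vartheta S_{ij},S_{ij}]$. As in Lemma~\ref{lem:bal}, the Hamiltonian drops out of
$$
\tau(f^{p-1}\dot f)=2^{-n}\sum_{\{i,j\}}(f_i^{p-1}-f_j^{p-1})(Q_{ij}f_j-Q_{ji}f_i).
$$
Order each pair so that $x=\ln(f_j/f_i)\geqslant0$. For $p\in[-1,\frac12]$, $p\ne0$, the summand is at least
$$
S_{ij}f_i^p(1-\re^{-(1-p)x})(\vartheta\re^x-1)\geqslant S_{ij}f_i^p(c\re^x-C).
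$$
Moreover, $(f_i^{p/2}-f_j^{p/2})^2/p^2\leqslant Cf_i^p\re^x$.

For $g=f^{p/2}$, the sum $2^{-n}\sum_{\{i,j\}}S_{ij}(g_i-g_j)^2$ is the Dirichlet form of the dissipator with $\vartheta=1$. On each qubit, this dissipator damps the three Pauli matrices at the rates $1,1,2$. Its Dirichlet form is therefore at least $\sum_P|P|\,\tau(gP)^2$, where $P$ runs over the Pauli strings and $|P|$ is their weight. The hypercontractive inequality for depolarising qubits \cite{MO}, differentiated at time zero, states that
$$
\Ent(g^2):=\tau(g^2\ln g^2)-\tau(g^2)\ln\tau(g^2)\leqslant2\sum_P|P|\,\tau(gP)^2.
$$
Consequently, the function $\Psi(t,p)=p^{-1}\ln\tau(f^p)$, which is smooth in $p$ through $p=0$, satisfies
$$
\partial_t\Psi=\frac{\tau(f^{p-1}\dot f)}{\tau(f^p)}\geqslant c\,\frac{\Ent(f^p)}{p^2\tau(f^p)}-Cn=c\,\partial_p\Psi-Cn.
$$
Integrate along $p=\frac12-ct$, starting from $\Psi(0,\frac12)\geqslant-n\ln2$. At time $3/(2c)$, this gives $\tau(f^{-1})\leqslant\re^{Cn}$, and hence $\rho\geqslant\re^{-Cn}I$, for every initial state. The trace distance thus contracts by a factor of $1-\re^{-Cn}$ over each time interval of this length.

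\emph{Lower bound for $\vartheta>0$.} Fix $\vartheta/(1+\vartheta)<x_1<x_2<\frac12$. Let $w_i=\lfloor x_in\rfloor$ and $J=\lfloor(w_2-w_1)/4\rfloor$, and define the levels
$$
\ell(w)=\max\big(0,\min(w-w_1,w_2-w,J)\big).
$$
Summed over the basis vectors, the transition rates from level $j$ to $j-1$, and from $j-1$ to $j$, are respectively
$$
D_j=s_{w_1+j}+\vartheta s_{w_2-j+1},\qquad U_j=\vartheta s_{w_1+j}+s_{w_2-j+1}.
$$
Put $\Delta_1=1$, $\Delta_{j+1}=\Delta_jD_j/U_{j+1}$ and $F=\sum_{j\leqslant\ell(N)}\Delta_j$. Uniformly in $j<J$, the ratio $s_{w_1+j}/s_{w_2-j}$ is exponentially small, so that
$$
D_j/U_{j+1}\leqslant\vartheta(1-x_1)/x_1+o(1).
$$
Since $\vartheta(1-x_1)/x_1<1$, it follows that $\Delta_J\leqslant\re^{-cn}$ for large $n$.

The operator $D$ of Lemma~\ref{lem:mix} vanishes on the levels $1,\ldots,J-1$. Its absolute value on level $J$ is at most $n\Delta_J$. On level $0$, which contains the shell $\lfloor n/2\rfloor$, it is at most $U_1/\binom n{\lfloor n/2\rfloor}$, which is also exponentially small. Hence, for a suitable constant Hamiltonian, all expectations of $F$ change by at most $\frac14$ during a time $\re^{cn}$. The values of $F$ on the levels $0$ and $J$ are its minimum $0$ and its maximum $\|F\|\geqslant1$. Two solutions which start in these levels therefore remain at trace distance at least $1$ during this time.
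\end{proof}

\end{document}
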